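\documentclass[reqno,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\DeclarePairedDelimiter{\nm}{\|}{\|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\Hm}{\dot H_0^{-1}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypotheses}[theorem]{Hypotheses}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\bfseries\large\MakeUppercase{A short proof of the Nash stratification inequality and of global regularity for a chemotaxis-fluid system}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kiselev and Sarsam recently showed that the planar Nash inequality improves for functions that are close to being stratified. We give a short proof of their theorem, in the stronger form
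\[
\nm{f-f_M}_{L^2}^2 \lesssim \nm{f-f_M}_{L^1}^{8/7}\nm{\nabla f}_{L^2}^{6/7}
+\nm{\partial_1 f}_{\Hm}^{2\vartheta}\nm{f-f_M}_{L^1}^{1-\vartheta}\nm{\nabla f}_{L^2}^{1-\vartheta},
\qquad \vartheta=\tfrac15,
\]
where $f_M$ is the mean of $f$. The proof is to mollify $f$ once and then apply the fundamental theorem of calculus on short horizontal segments. It works on every bounded $C^2$ domain, with no condition on the horizontal cross-sections. The exponent $1/5$, which replaces $4/987$, is optimal.

We also shorten the proof of their application: the 2D Patlak--Keller--Segel equation is globally regular when coupled by buoyancy to Darcy's law. A single Lyapunov functional yields this result on all smooth bounded planar domains.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega\subseteq\R^2$ be a bounded domain with regular boundary, and write $f_M$ for the mean of a function $f\in H^1(\Omega)$. The Nash inequality \cite{N58} on $\Omega$ reads
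\begin{equation}\label{eq:Nash}
\nm{f-f_M}_2^2\le C\nm{f-f_M}_1\nm{\nabla f}_2 .
\end{equation}
Its two sides are comparable when $f$ is a small round bump. A stratified function, meaning a function of $x_2$ alone, cannot look like this, and so one expects a gain whenever $\partial_1f$ is small, even in a weak norm. Kiselev and Sarsam \cite{KS26} proved such a gain and used it to rule out blow-up in a model of chemotaxis. The purpose of this article is to give a much simpler proof of their inequality.

\subsection{Previous literature on the PKS equation and PKS-fluid systems}

The parabolic-elliptic Patlak--Keller--Segel (PKS) equation describes cells that diffuse and drift toward a chemical which they secrete. In two dimensions, \eqref{eq:Nash} is just strong enough to control solutions of small mass, and solutions of large mass can blow up \cite{JL92,N01}. An ambient flow may prevent this. Kiselev and Xu \cite{KX16} proved so for strong prescribed mixing flows, and Bedrossian and He \cite{BH17} for strong shear flows. Viscous flows driven by the buoyancy of the cells were treated in \cite{H24,HK24}, for a coupling constant that is large in terms of the data.

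\subsection{The PKS-IPM system and the Nash stratification inequality}

When the fluid obeys Darcy's law for incompressible porous media (IPM), no large parameter is needed. The system is
\begin{equation}\label{eq:PKSIPM}
\begin{cases}
\partial_t\rho+u\cdot\nabla\rho-\Delta\rho+\dv(\rho\nabla c)=0,\qquad -\Delta c=\rho-\rho_M,\\
u=-\nabla p-(0,g\rho),\qquad \dv u=0,\\
\partial_n\rho=\partial_nc=u\cdot n=0\ \text{ on }\partial\Omega,\qquad \rho(\cdot,0)=\rho_0\ge0,
\end{cases}
\end{equation}
with $n$ the outer unit normal. Hu, Kiselev, and Yao \cite{HKY25} proved global regularity on the periodic channel for every $g\ne0$. Building on \cite{KY23}, they used the potential energy to control the mixing norm $\nm{\partial_1\rho}_{\Hm}$, and they exploited this control partly through Fourier analysis.

Kiselev and Sarsam passed to curved boundaries. They consider smooth bounded domains which lie between two smooth graphs over an interval of the $x_2$-axis, and which have finite-order contact with the horizontal tangents at their top and bottom points. In particular, every horizontal cross-section is an interval. Their main theorem \cite[Theorem 1.1]{KS26} asserts that on such a domain, for $f\in C^\infty(\ov\Omega)$,
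\begin{equation}\label{eq:KS1}
\nm{f-f_M}_2^2\lesssim \nm{f-f_M}_1^{\frac87}\nm{\nabla f}_2^{\frac67}
+\nm{\partial_1f}_{\Hm}^{\frac8{987}}\nm{f-f_M}_1^{\frac{416}{987}}\nm{f-f_M}_2^{\frac{54}{47}}\nm{\nabla f}_2^{\frac{416}{987}},
\end{equation}
and consequently
\begin{equation}\label{eq:KS2}
\nm{f-f_M}_2^2\lesssim \nm{f-f_M}_1^{\frac87}\nm{\nabla f}_2^{\frac67}
+\nm{\partial_1f}_{\Hm}^{\frac8{987}}\nm{f-f_M}_1^{\frac{983}{987}}\nm{\nabla f}_2^{\frac{983}{987}}.
\end{equation}
Their proof, the only one we know of, splits $f$ into its cross-sectional average and a remainder. The average is estimated separately in the caps and in the bulk of the domain. The remainder is treated in three regimes, the hardest of which uses seven nested sets of heights and a test function built from $f$.

\subsection{Main results and organization}

Section~\ref{sec:Setting} lists the standard facts that we use. In Section~\ref{sec:Nash} we prove the following theorem.

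\begin{theorem}\label{thm:Nash}
Let $\Omega\subseteq\R^2$ be open, bounded, and connected, with $C^2$ boundary. There is $C_0=C_0(\Omega)$ such that every $f\in H^1(\Omega)$ satisfies
\begin{equation}\label{eq:Main}
\nm{f-f_M}_2^2\le C_0\nm{f-f_M}_1^{\frac87}\nm{\nabla f}_2^{\frac67}
+C_0\nm{\partial_1f}_{\Hm}^{\frac25}\nm{f-f_M}_1^{\frac45}\nm{\nabla f}_2^{\frac45}.
\end{equation}
Moreover, \eqref{eq:KS1} and \eqref{eq:KS2} hold with constants depending only on $\Omega$.
\end{theorem}

The simplification comes from averaging over short horizontal segments instead of whole cross-sections. We mollify $f-f_M$ at its natural length scale $\eps\approx\nm{f-f_M}_2/\nm{\nabla f}_2$ and discard a boundary layer of width $2\eps$. This keeps half of the $L^2$ norm, and it turns the $\Hm$ bound on $\partial_1f$ into an $L^2$ bound. Each remaining point lies on a horizontal segment of length about $\sqrt\eps$ which stays away from the boundary. The fundamental theorem of calculus on a piece of this segment finishes the proof.

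In Section~\ref{sec:GWP} we deduce the application \cite[Theorem 1.2]{KS26}, now for arbitrary smooth domains. By a \emph{classical solution} of \eqref{eq:PKSIPM} on $[0,T)$ we mean a solution with $\rho\in C(\ov\Omega\times[0,T))\cap C^\infty(\ov\Omega\times(0,T))$.

\begin{theorem}\label{thm:GWP}
Let $\Omega\subseteq\R^2$ be open, bounded, and connected, with smooth boundary, and let $g\neq0$. Let $\rho_0\in C^\infty(\ov\Omega)$ be nonnegative with $\partial_n\rho_0=0$ on $\partial\Omega$. Then \eqref{eq:PKSIPM} has a unique classical solution on $[0,\infty)$. It is nonnegative, and
\begin{equation}\label{eq:VarianceBound}
\sup_{t\ge0}\nm{\rho(\cdot,t)-\rho_M}_2^2\le C_2\max\{\nm{\rho_0-\rho_M}_2^2,\,C_3\},
\end{equation}
where $C_2$ and $C_3$ depend only on $\Omega$, $|g|$, and $\rho_M$. In particular, a solution that belongs to $C^\infty(\ov\Omega\times[0,T))$ for some $T>0$ extends to one in $C^\infty(\ov\Omega\times[0,\infty))$.
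\end{theorem}

\begin{remark}
The tools in the proof of Theorem~\ref{thm:Nash} are classical. Comparing a function with a local average is a standard route to Nash inequalities \cite{BCLS95}. Estimating a mollification by a negative norm is familiar from the work of Kohn and Otto \cite{KO02}; see also \cite{CO16}. One-dimensional estimates on horizontal lines appear in \cite{KS26}, as does the width $\sqrt\eps$ of a cross-section near the top or bottom of the domain. For Theorem~\ref{thm:GWP}, the variance and potential energy computations follow \cite{HKY25,KS26}, and the use of the logarithm of the variance comes from \cite[Section 4.4]{KS26}. What we add there is to replace their time-integrated argument by one differential inequality.
\end{remark}

\begin{remark}
In \cite{KS26} the solution is stated to be smooth up to $t=0$. Smoothness at the corner $\partial\Omega\times\{0\}$ requires compatibility conditions beyond $\partial_n\rho_0=0$; see Remark~\ref{rem:corner}. This point concerns only the initial time, and it is the reason for the wording of Theorem~\ref{thm:GWP}.
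\end{remark}

\section{Setting and preliminaries}\label{sec:Setting}

\subsection{The domain}

Throughout, $\Omega$ is open, bounded, and connected, with $C^2$ boundary. We write $B(z,r)$ for an open disk, and
\[
\delta(x):=\dist(x,\partial\Omega),\qquad \Omega_\eps:=\{x\in\Omega\ |\ \delta(x)>\eps\}.
\]
By \cite[Section 14.6]{GT01}, there is $r=r(\Omega)>0$ with the following two properties.
\begin{itemize}
\item[(D1)] For each $y\in\partial\Omega$, the tangent disk $B(y-rn(y),r)$ is contained in $\Omega$.
\item[(D2)] On $\{x\in\ov\Omega\ |\ \delta(x)<2r\}$, the function $\delta$ is $C^2$ and $|\nabla\delta|=1$.
\end{itemize}
Using a cut-off, we fix a vector field $V\in C^1(\ov\Omega;\R^2)$ that equals $\nabla\delta$ where $\delta\le r$.

\subsection{Function spaces and notation}

We write $\nm{\cdot}_p$ for the norm of $L^p(\Omega)$, or of $L^p(\R^2)$ in the case of convolution kernels. The mixing norm of $h\in L^2(\Omega)$ is
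\[
\nm{h}_{\Hm}:=\sup\Big\{\int_\Omega h\psi\,dx\ \Big|\ \psi\in C_c^\infty(\Omega),\ \nm{\nabla\psi}_2\le1\Big\}.
\]
It equals the norm $\nm{(-\Delta_D)^{-1/2}h}_2$ of \cite{KS26}. Until Section~\ref{sec:GWP}, the constants $C$ and those implicit in $\lesssim$ depend only on $\Omega$. Given $f\in H^1(\Omega)$, we abbreviate
\begin{equation}\label{eq:Notation}
F:=f-f_M,\qquad m:=\nm F_1,\qquad N:=\nm F_2,\qquad D:=\nm{\nabla f}_2,\qquad Z:=\nm{\partial_1f}_{\Hm}.
\end{equation}
The Poincar\'e inequality says that $N\lesssim D$. Since $\int_\Omega\psi\,\partial_1f=-\int_\Omega F\,\partial_1\psi$, we also have $Z\le N$.

Finally, fix an even function $\varphi\in C_c^\infty(B(0,1))$ with $\varphi\ge0$ and $\int\varphi=1$, and set $\varphi_\eps(x):=\eps^{-2}\varphi(x/\eps)$.

\section{The Nash stratification inequality}\label{sec:Nash}

All the norms in Theorem~\ref{thm:Nash} are continuous on $H^1(\Omega)$. By density, it is enough to work under the following hypotheses.

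\begin{hypotheses}\label{hyp:Nash}
The function $f\in C^\infty(\ov\Omega)$ is not constant. We use the notation \eqref{eq:Notation}, extend $F$ by zero outside $\Omega$, and put $F_\eps:=\varphi_\eps*F$.
\end{hypotheses}

\subsection{Proof of Theorem \ref{thm:Nash}}

We compare a lower and an upper bound for the norm of $F_\eps$ in $L^2(\Omega_{2\eps})$. Both are proved in Section~\ref{subsec:Aux}.

\begin{proposition}\label{prop:Lower}
Under Hypotheses~\ref{hyp:Nash}, let $\eps:=\eta N/D$, where $\eta=\eta(\Omega)>0$ is small enough. Then $\eps\le r/3$ and
\[
N\le2\nm{F_\eps}_{L^2(\Omega_{2\eps})}.
\]
\end{proposition}

\begin{proposition}\label{prop:Upper}
Under Hypotheses~\ref{hyp:Nash}, let $0<\eps\le r/3$ and $0<\ell\le\sqrt{r\eps}$. Then, with an absolute constant $C_1$,
\[
\nm{F_\eps}_{L^2(\Omega_{2\eps})}\le C_1\Big(\frac{m}{\sqrt{\ell\eps}}+\frac{\ell}{\eps}Z\Big).
\]
\end{proposition}

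\begin{proof}[Proof of Theorem~\ref{thm:Nash}]
Take $\eps=\eta N/D$ and
\[
\ell:=\min\Big\{\sqrt{r\eps},\ \frac{\eps N}{4C_1Z}\Big\},
\]
where the second entry is $+\infty$ if $Z=0$. The two propositions give $N\le2C_1m/\sqrt{\ell\eps}+N/2$, so $\ell\eps N^2\lesssim m^2$. Inserting the values of $\ell$ and $\eps$, we find that
\begin{equation}\label{eq:Dichotomy}
N^7\lesssim m^4D^3\qquad\text{or}\qquad N^5\lesssim Z\,(mD)^2 .
\end{equation}
That is, $N^2\lesssim m^{8/7}D^{6/7}$ or $N^2\lesssim Z^{2/5}(mD)^{4/5}$. This proves \eqref{eq:Main}.

The first alternative in \eqref{eq:Dichotomy} also gives \eqref{eq:KS1} and \eqref{eq:KS2}. If the second holds, raise it to the power $26$ and use $Z^{26}\le ZN^{25}$ to get $N^{105}\lesssim Z(mD)^{52}$. Hence
\[
N^2=(N^{105})^{\frac8{987}}N^{\frac{54}{47}}\lesssim Z^{\frac8{987}}(mD)^{\frac{416}{987}}N^{\frac{54}{47}}\lesssim Z^{\frac8{987}}(mD)^{\frac{983}{987}},
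\]
where the last step is \eqref{eq:Nash}. This gives \eqref{eq:KS1} and \eqref{eq:KS2} in the second case.
\end{proof}

\subsection{Proofs of auxiliary propositions}\label{subsec:Aux}

\begin{proof}[Proof of Proposition~\ref{prop:Lower}]
Since $N\lesssim D$, we have $\eps\le r/3$ for small $\eta$. The Lipschitz function $\zeta:=\min\{\delta,2\eps\}$ vanishes on $\partial\Omega$, and $V\cdot\nabla\zeta$ is almost everywhere the indicator function of $\Omega\setminus\Omega_{2\eps}$. Therefore
\[
\int_{\Omega\setminus\Omega_{2\eps}}F^2\,dx=-\int_\Omega\zeta\,\dv(F^2V)\,dx\lesssim\eps(N^2+ND)\lesssim\eps ND=\eta N^2 .
\]
For $x\in\Omega_{2\eps}$ we have $F(x)-F_\eps(x)=\int\varphi_\eps(y)\int_0^1y\cdot\nabla f(x-ty)\,dt\,dy$. Minkowski's inequality then gives $\nm{F-F_\eps}_{L^2(\Omega_{2\eps})}\le\eps D=\eta N$. Altogether,
\[
N\le(C\sqrt\eta+\eta)N+\nm{F_\eps}_{L^2(\Omega_{2\eps})},
\]
and we choose $\eta$ so that $C\sqrt\eta+\eta\le1/2$.
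\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Upper}]
If $\psi\in C_c^\infty(\Omega_\eps)$, then $\varphi_\eps*\psi\in C_c^\infty(\Omega)$, and so
\[
\int_{\Omega_\eps}\psi\,\partial_1F_\eps\,dx=\int_\Omega(\varphi_\eps*\psi)\,\partial_1f\,dx\le Z\nm{\nabla\varphi_\eps}_1\nm\psi_2 .
\]
Thus the function $h:=|\partial_1F_\eps|\mathbf 1_{\Omega_\eps}$ satisfies
\begin{equation}\label{eq:Duality}
\nm h_2\le\nm{\nabla\varphi}_1\,Z/\eps .
\end{equation}

Next, we claim that each $x\in\Omega_{2\eps}$ lies on a horizontal segment $I\subseteq\Omega_\eps$ of length $\ell$. There is a disk $B(z,r)\subseteq\Omega$ with $|x-z|\le r-2\eps$. Indeed, if $\delta(x)\ge r$ we take $z=x$. Otherwise we take the disk (D1) at a boundary point nearest to $x$, for which $|x-z|=r-\delta(x)$. The smaller disk $B(z,r-\eps)$ lies in $\Omega_\eps$, and its horizontal chord through $x$ has half-length at least
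\[
\sqrt{(r-\eps)^2-(r-2\eps)^2}=\sqrt{2r\eps-3\eps^2}\ge\sqrt{r\eps}\ge\ell .
\]
This proves the claim.

The fundamental theorem of calculus on $I$ now gives
\begin{equation}\label{eq:Pointwise}
|F_\eps(x)|\le\frac1\ell\int_I|F_\eps|+\int_I|\partial_1F_\eps|
\le(K*|F|)(x)+\int_{-\ell}^{\ell}h(x+te_1)\,dt,
\end{equation}
where $e_1=(1,0)$ and $K(y):=\ell^{-1}\int_{-\ell}^\ell\varphi_\eps(y+te_1)\,dt$. We have $\nm K_1=2$. The integral of $\varphi_\eps$ over any line is at most $2\nm\varphi_\infty/\eps$, so $\nm K_\infty\le2\nm\varphi_\infty/(\ell\eps)$. It follows that $\nm K_2^2\le4\nm\varphi_\infty/(\ell\eps)$. Taking $L^2$ norms in \eqref{eq:Pointwise}, we obtain
\[
\nm{F_\eps}_{L^2(\Omega_{2\eps})}\le\nm K_2\,m+2\ell\nm h_2,
\]
and \eqref{eq:Duality} finishes the proof.
\end{proof}

\subsection{Discussion on sharpness and higher dimensions}

The proof of Theorem~\ref{thm:Nash} is complete. The following three remarks are not used later.

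\begin{remark}
The second term of \eqref{eq:Main} cannot be replaced by $Z^{2\vartheta}(mD)^{1-\vartheta}$ with $\vartheta>1/5$, on any domain. To see this, assume $0\in\Omega$ and fix a nonzero $\Phi\in C_c^\infty(\R^2)$. For small $\eps$, put $f(x):=(\partial_2\Phi)(\eps^{-3/4}x_1,\eps^{-1}x_2)$. Then $f_M=0$ and $\partial_1f=\eps^{1/4}\partial_2\big[(\partial_1\Phi)(\eps^{-3/4}x_1,\eps^{-1}x_2)\big]$. Hence
\[
m\approx N^2\approx\eps^{7/4},\qquad D\approx\eps^{-1/8},\qquad Z=O(\eps^{9/8}).
\]
The two terms on the right, divided by $N^2$, would be $O(\eps^{1/7})$ and $O(\eps^{(5\vartheta-1)/8})$. Both tend to zero.
\end{remark}

\begin{remark}
On the unit disk, the first term of \eqref{eq:Main} cannot be replaced by $m^{2-b}D^b$ with $b<6/7$. Take $f(x):=\chi((1+x_2)/\eps)$, where $\chi$ is smooth, equal to $1$ on $[0,1/2]$, and equal to $0$ on $[1,\infty)$. Then $Z=0$, $m\approx N^2\approx\eps^{3/2}$, and $D\approx\eps^{-1/4}$. Therefore $m^{2-b}D^b/N^2\approx\eps^{(6-7b)/4}\to0$.
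\end{remark}

\begin{remark}
An analogue in dimension $d\ge3$ is asked for in \cite[Remark 1.3]{KS26}. The same proof gives one on bounded $C^2$ domains, with $Z:=\sum_{j<d}\nm{\partial_jf}_{\Hm}$. The segment $I$ becomes a horizontal $(d-1)$-ball of diameter $\ell$, and the first inequality in \eqref{eq:Pointwise} becomes
\[
|F_\eps(x)|\le\frac1{|I|}\int_I|F_\eps|+C\sum_{j<d}\int_I|x-y|^{2-d}|\partial_jF_\eps(y)|\,dy;
\]
see \cite[Lemma 7.16]{GT01}. The kernel $|t|^{2-d}\mathbf 1_{|t|<\ell}$ has integral $C\ell$ over $\R^{d-1}$, and now $\nm K_2^2\lesssim(\ell^{d-1}\eps)^{-1}$. The same choices of $\eps$ and $\ell$ give $\ell^{d-1}\eps N^2\lesssim m^2$, and hence
\[
N^2\lesssim\big(m^4D^{d+1}\big)^{\frac2{d+5}}+\big(Z^{d-1}m^2D^d\big)^{\frac2{2d+1}}.
\]
\end{remark}

\section{Global well-posedness of PKS-IPM on smooth planar domains}\label{sec:GWP}

\begin{hypotheses}\label{hyp:GWP}
The domain $\Omega$, the constant $g$, and the datum $\rho_0$ are as in Theorem~\ref{thm:GWP}. We use the notation \eqref{eq:Notation} with $f=\rho(\cdot,t)$. Constants may depend on $\Omega$, $|g|$, and $\rho_M$.
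\end{hypotheses}

We will need the Ladyzhenskaya and trace inequalities, valid for $w\in H^1(\Omega)$:
\begin{equation}\label{eq:Lady}
\nm w_4^2+\nm w_{L^2(\partial\Omega)}^2\lesssim\nm w_2\nm w_{H^1}.
\end{equation}

\subsection{Local theory and the variance as a control quantity}

This subsection is routine; compare \cite[Section 3]{HKY25}. We give the details because $\Omega$ need not be simply connected.

Let $\mathbb P$ be the Leray projection onto divergence-free fields tangent to $\partial\Omega$. It is bounded on $L^4$ by \cite{FM77}, and on every $H^k$ by elliptic regularity for the Neumann problem. The same is then true of the linear map
\[
S\rho:=u+\nabla c=-g\,\mathbb P(0,\rho)+\nabla(-\Delta_N)^{-1}(\rho-\rho_M).
\]
The field $S\rho$ is tangent to $\partial\Omega$, and $\dv S\rho=-(\rho-\rho_M)$. The system \eqref{eq:PKSIPM} becomes the Neumann problem for
\begin{equation}\label{eq:Semilinear}
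\partial_t\rho-\Delta\rho=Q(\rho):=-\dv(\rho\,S\rho)=\rho(\rho-\rho_M)-S\rho\cdot\nabla\rho .
\end{equation}

We use the following textbook result \cite[Sections 3.3 and 3.4]{H81}. Let $A\ge1$ be self-adjoint on a Hilbert space $\mathcal H$, let $X$ be the domain of $A^\alpha$ for some $0\le\alpha<1$, and let $R:X\to\mathcal H$ be a continuous polynomial map. Then, for each initial value in $X$, the equation $w'+Aw=R(w)$ has a maximal solution $w\in C([0,T_*);X)\cap C^\infty((0,T_*);X)$, which lies in the domain of $A$ for $t>0$. If $T_*<\infty$, then $w$ is unbounded in $X$.

\begin{proposition}\label{prop:LWP}
Under Hypotheses~\ref{hyp:GWP}, the system \eqref{eq:PKSIPM} has a unique classical solution on an interval $[0,T_*)$, where either $T_*=\infty$ or $N$ is unbounded on $[0,T_*)$. This solution is nonnegative, and $\rho_M$ is constant in time.
\end{proposition}

\begin{proof}
\emph{Existence.} Apply the result above with $\mathcal H=L^2$, $A=1-\Delta_N$, $\alpha=7/8$, and $R(\rho)=\rho+Q(\rho)$. This is allowed because $\rho_0\in X\subseteq H^{7/4}\subseteq W^{1,4}\subseteq C(\ov\Omega)$, and the quadratic map $Q$ satisfies
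\begin{equation}\label{eq:Q}
\nm{Q(\rho)}_2\lesssim\nm\rho_4\nm\rho_X .
\end{equation}
From $A\rho=R(\rho)-\partial_t\rho$ we get $\rho\in C^\infty((0,T_*);H^2)$. For $k\ge2$, the space $H^k$ is an algebra, so $Q$ maps $H^k$ smoothly into $H^{k-1}$. By elliptic regularity and induction, $\rho\in C^\infty((0,T_*);H^k)$ for all $k$. Thus $\rho$ is classical.

\emph{Uniqueness, mass, and sign.} The difference $\sigma=\rho-\tilde\rho$ of two classical solutions satisfies
\[
\frac12\frac d{dt}\nm\sigma_2^2+\nm{\nabla\sigma}_2^2=\int_\Omega\rho\,S\sigma\cdot\nabla\sigma+\frac12\int_\Omega\sigma^2(\tilde\rho-\tilde\rho_M)
\le\nm{\nabla\sigma}_2^2+C\big(\nm\rho_\infty^2+\nm{\tilde\rho}_\infty\big)\nm\sigma_2^2,
\]
so $\sigma=0$ by Gr\"onwall's inequality. Integrating \eqref{eq:Semilinear} shows that $\rho_M$ is constant, and hence nonnegative. Testing with $v:=\min\{\rho,0\}$ gives $\frac d{dt}\nm v_2^2\le\int_\Omega v^2(\rho-\rho_M)\le0$. Therefore $\rho\ge0$.

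\emph{Continuation.} Suppose that $T_*<\infty$ and that $N$ is bounded. Test \eqref{eq:Semilinear} with $4\rho^3$ and put $w:=\rho^2$. By \eqref{eq:Lady},
\[
\frac d{dt}\nm w_2^2+3\nm{\nabla w}_2^2=3\int_\Omega w^2F\le3N\nm w_4^2\le3\nm{\nabla w}_2^2+C(1+N^2)\nm w_2^2 .
\]
Hence $L:=\sup_{t<T_*}\nm{\rho(t)}_4$ is finite. Duhamel's formula and \eqref{eq:Q} give
\[
\nm{\rho(t)}_X\le\nm{\rho_0}_X+C(1+L)\int_0^t(t-s)^{-7/8}\nm{\rho(s)}_X\,ds .
\]
By the singular Gr\"onwall inequality \cite[Lemma 7.1.1]{H81}, $\rho$ is bounded in $X$ on $[0,T_*)$. This is a contradiction.
\end{proof}

\begin{remark}\label{rem:corner}
If $\rho$ is smooth up to $t=0$, then differentiating the boundary condition in time gives $\partial_n(\Delta\rho_0+Q(\rho_0))=0$. This does not follow from $\partial_n\rho_0=0$. For example, let $\sigma\ge0$ be smooth and equal to $\delta^3$ near $\partial\Omega$, so that $\partial_n\sigma=0$ and $\partial_n\Delta\sigma=-6$. Since $Q$ is quadratic, the condition fails for $\rho_0=\lambda\sigma$ with $\lambda>0$ small.
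\end{remark}

\subsection{Variance and potential energy}

Let $\rho$ be the solution from Proposition~\ref{prop:LWP}. Since $\rho\ge0$, we have $m\le2|\Omega|\rho_M$. Thus \eqref{eq:Nash} gives
\begin{equation}\label{eq:ND}
N^2\le CD .
\end{equation}
Theorem~\ref{thm:Nash} enters only through the next lemma.

\begin{lemma}\label{lem:Variance}
Under Hypotheses~\ref{hyp:GWP}, there are constants $a,C_*>0$ such that, for $0<t<T_*$,
\[
\frac d{dt}\log(1+N^2)\le-aD+C_*Z^2+C .
\]
\end{lemma}

\begin{proof}
Test \eqref{eq:Semilinear} with $2F$. Since $\int_\Omega F^3\le N\nm F_4^2\lesssim N^2D$ by \eqref{eq:Lady}, we get
\[
\frac d{dt}N^2+2D^2=\int_\Omega\rho^2F=\int_\Omega F^3+2\rho_MN^2\le D^2+CN^2(1+N^2).
\]
By \eqref{eq:ND}, there is $a>0$ with $D^2/(1+N^2)\ge2aD^2/(1+D)\ge2a(D-1)$. Hence
\[
\frac d{dt}\log(1+N^2)\le-2aD+2a+CN^2 .
\]
Finally, \eqref{eq:Main} gives $N^2\lesssim D^{6/7}+(Z^2)^{1/5}D^{4/5}$. By Young's inequality, the term $CN^2$ is therefore at most $aD+C_*Z^2$ plus a constant.
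\end{proof}

The term $C_*Z^2$ will be cancelled by the potential energy. To treat both signs of $g$ at once, we normalize it as
\[
E(t):=\frac1g\int_\Omega x_2\,\rho(x,t)\,dx .
\]

\begin{lemma}\label{lem:Potential}
Under Hypotheses~\ref{hyp:GWP}, we have $|E|\le C$ and $E'\le-Z^2+C(1+D^{3/4})$ for $0<t<T_*$.
\end{lemma}

\begin{proof}
The first bound holds because $\rho$ is nonnegative and its mass is conserved. Testing \eqref{eq:Semilinear} with $x_2/g$ gives
\[
E'=\frac1g\int_\Omega\rho u_2-\frac1g\int_{\partial\Omega}Fn_2+\frac1g\int_\Omega\rho\,\partial_2c .
\]
Pairing Darcy's law with $u$ gives $\nm u_2^2=-g\int_\Omega\rho u_2$. Pairing it with $\nabla^\perp\psi=(-\partial_2\psi,\partial_1\psi)$, for $\psi\in C_c^\infty(\Omega)$, gives $\int_\Omega u\cdot\nabla^\perp\psi=g\int_\Omega\psi\,\partial_1\rho$. Thus $|g|Z\le\nm u_2$, and the first term equals $-g^{-2}\nm u_2^2\le-Z^2$.

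By \eqref{eq:Lady} and \eqref{eq:ND}, the second term is at most $C(ND)^{1/2}\lesssim D^{3/4}$. For the third, elliptic regularity gives $\nm{\nabla c}_4\lesssim\nm{\nabla c}_{H^1}\lesssim N$, and so
\[
\Big|\int_\Omega\rho\,\partial_2c\Big|\le\nm\rho_{4/3}\nm{\nabla c}_4\lesssim\nm\rho_1^{1/2}\nm\rho_2^{1/2}N\lesssim1+N^{3/2}\lesssim1+D^{3/4}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:GWP}}

\begin{proof}
Consider the functional
\[
\mathcal L(t):=\log\big(1+N(t)^2\big)+C_*E(t).
\]
Lemmas~\ref{lem:Variance} and~\ref{lem:Potential} give $\mathcal L'\le-aD+C(1+D^{3/4})$, which is negative for large $D$. By \eqref{eq:ND}, there is a constant $C_3\ge1$ such that $\mathcal L'\le0$ whenever $N^2\ge C_3$.

Put $M:=\max\{N(0)^2,C_3\}$, and suppose that $N(t)^2>M$ for some $t<T_*$. Let $s$ be the last time before $t$ at which $N^2=M$. Then $\mathcal L(t)\le\mathcal L(s)$, and therefore
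\[
1+N(t)^2\le e^{C_*(E(s)-E(t))}(1+M)\le C_2M,
\]
because $|E|\le C$ and $M\ge1$. Taking $C_2\ge1$, we conclude that $N^2\le C_2M$ on all of $[0,T_*)$. Proposition~\ref{prop:LWP} now gives $T_*=\infty$, and \eqref{eq:VarianceBound} follows. The last assertion of the theorem is a consequence of uniqueness.
\end{proof}

\end{document}
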